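# Sharp Limits on Optomechanical Entanglement, from the Bistable Regime to Arbitrary Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single laser can entangle a cavity with a high-Q mirror up to a logarithmic negativity of $\ln(5/3)\approx0.51$, approached at the edge of bistability. We determine how far this value can be raised by any quadratic Hamiltonian, static or time dependent. With cold baths the stationary limit is $\ln2\approx0.69$ for every ratio of damping rates, which proves a conjecture of Linowski, Gneiting and Rudnicki. A bistable cavity containing a parametric medium approaches this limit. Modulation can exceed it: for bounded fluctuations the sharp limit on the time-averaged entanglement is $2/e\approx0.74$. We extend both results to networks with any number of modes and arbitrary local losses, and we find the exact stationary optimum for a thermally damped mirror over a wide range of temperatures.

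## I. Introduction

Radiation pressure can entangle light with the motion of a massive object, and a continuous drive can keep this entanglement alive in spite of dissipation [1]. In the standard linearized model the amount is modest, because the system becomes unstable as the coupling grows [2].

Ghobadi, Bahrampour and Simon [3] analyzed this limitation in terms of the distance from the end of a stable branch in the bistable regime. For a mirror with negligible damping they located the optimum numerically at the end of the branch. Expanding around that point, they obtained a maximum logarithmic negativity of $\ln(5/3)$.

Several ways of increasing the entanglement have been studied. One can modulate the drive or the mechanical frequency [4,5], insert a parametric medium [6], or add a lossy mode that serves as an engineered reservoir [7,8]. With the last method, Wang and Clerk [7] reached $\ln(2+\kappa_3/\kappa_1)$ for two modes of damping rate $\kappa_1$ assisted by a third of rate $\kappa_3$. These results concern particular families of Hamiltonians. So do the familiar limit $\ln2$ of the nondegenerate parametric amplifier and the recent squeezing bounds of Ref. [9]. They leave open what a different Hamiltonian could achieve.

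The closest work on this question is by Linowski, Gneiting and Rudnicki [10], who applied the stabilizability conditions of Ref. [11] to two modes with local damping at zero temperature. They proved the stationary bound $\ln2$ for two special classes of states and for equal damping rates, and gave evidence that it holds in general. Optomechanics is far from the symmetric case, since its damping rates differ by orders of magnitude.

Here we solve the problem for arbitrary damping rates, any number of modes and arbitrary time dependence. The answer depends on one number $\Lambda$, fixed by the baths, which equals 2 for two modes at zero temperature. We prove three bounds:

- The stationary entanglement is either zero or less than $\ln\Lambda$.
- The entanglement can be at least $E>0$ for at most a fraction $\Lambda e^{-E}$ of the time.
- Its time average is at most $\Lambda/e$ if $\Lambda\le e$, and at most $\ln\Lambda$ otherwise.

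All three are sharp at zero temperature. They settle the conjecture of Ref. [10] and show that no quadratic Hamiltonian can improve on the value found in Ref. [7].

Section II sets up the model and derives a balance relation that is independent of the Hamiltonian. Section III treats the bistable cavity, proves the general bounds, constructs drives that approach them, and determines the effect of temperature. Section IV concludes.

## II. The System

We consider a cavity with amplitude decay rate $\kappa>0$, coupled to a mirror of frequency $\omega_m$. The fluctuations around the classical steady state have the Hamiltonian ($\hbar=1$)

$$H=\frac{\omega_m}{2}(p^2+q^2)+\frac{\Delta+\chi}{2}X^2+\frac{\Delta-\chi}{2}Y^2-GqX. \tag{1}$$

Here $q,p$ and $X,Y$ are the mirror and cavity quadratures, $\Delta$ is the effective detuning and $G$ is the enhanced coupling. The parameter $\chi$ describes a degenerate parametric medium in the cavity. The model of Ref. [3] has $\chi=0$.

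More generally, we allow $M$ modes with quadratures $\mathbf x=(q_1,p_1,\dots,q_M,p_M)$, where $[x_k,x_l]=i\Omega_{kl}$. The Hamiltonian is $\frac12\mathbf x^Th(t)\mathbf x$, with $h(t)$ real, symmetric and piecewise continuous. Mode $j$ decays at amplitude rate $\kappa_j\ge0$ into its own Markovian bath with occupation $n_j$. We write $N_j=2n_j+1$ and $\kappa_{\rm tot}=\sum_j\kappa_j$.

The state is Gaussian. Its covariance matrix $\sigma_{kl}=\langle x_kx_l+x_lx_k\rangle$ equals the identity in the vacuum and obeys

$$\dot\sigma=A\sigma+\sigma A^T+D,\qquad A=\Omega h(t)-\Gamma, \tag{2}$$

$$\Gamma=\bigoplus_j\kappa_jI_2,\qquad D\ge D_0=\bigoplus_j2\kappa_jN_jI_2. \tag{3}$$

The difference $D-D_0$ allows for excess noise. In particular, the high-Q limit of the Brownian mirror of Refs. [1,3] has zero mechanical damping, with any remaining momentum diffusion included in $D-D_0$.

We assume throughout that $\sigma(t)$ stays bounded. By a steady state we mean the fixed point $\sigma=\int_0^\infty e^{At}De^{A^Tt}dt$ of a constant, stable $A$.

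We first solve the model (1) for an undamped mirror and vacuum optical noise. Set $\omega_m=1$ and define

$$\delta=\Delta-\chi,\quad b=\kappa^2+\delta^2,\quad c=\kappa^2+\Delta^2-\chi^2,\quad \eta=1-\frac{G^2\delta}{c}. \tag{4}$$

For $\chi=0$, $\eta$ is the bistability parameter of Refs. [3,12], which vanishes at the end of a stable branch. The characteristic polynomial of $A$ is $\lambda^4+2\kappa\lambda^3+(1+c)\lambda^2+2\kappa\lambda+c\eta$. The Routh-Hurwitz criterion gives stability exactly when $c>0$ and $0<\eta<1$, which implies $\delta>0$.

It is convenient to replace $Y$ by $Y'=Y-\kappa X/\delta$. This is a local canonical transformation and does not affect entanglement. The drift becomes

$$\dot q=p,\quad \dot p=-q+GX,\quad \dot X=\delta\,Y',\quad \dot Y'=-2\kappa Y'-\frac c\delta X+Gq, \tag{5}$$

and the diffusion is $D_{XX}=2\kappa$, $D_{XY'}=-2\kappa^2/\delta$, $D_{Y'Y'}=2\kappa b/\delta^2$. Substitution in Eq. (2) verifies that the nonzero steady-state covariances are

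$$\begin{gathered}
\sigma_{qq}=\frac{b+\eta}{2\delta\eta},\qquad \sigma_{qX}=\frac{Gb}{2c\eta},\qquad \sigma_{XX}=\frac{b+c\eta}{2c\eta},\\
\sigma_{pp}=\frac{b+1}{2\delta},\qquad \sigma_{pY'}=-\frac{G}{2\delta},\qquad \sigma_{Y'Y'}=\frac{b+c}{2\delta^2},\qquad \sigma_{XY'}=-\frac\kappa\delta .
\end{gathered} \tag{6}$$

For general $h(t)$ there is no such explicit solution. We use instead the fact, which also underlies Ref. [11], that a quadratic Hamiltonian cannot change the symplectic invariants of $\sigma$. These invariants are generated by $\det\sigma_\tau$, where $\sigma_\tau=\sigma+i\tau\Omega$.

Let $u_j$ be the vector with entries $(1,-i)/\sqrt2$ on mode $j$ and zero elsewhere, and let $\bar u_j$ be its complex conjugate. The blocks of the identity and of $i\Omega$ belonging to mode $j$ are

$$I_j=u_ju_j^\dagger+\bar u_j\bar u_j^\dagger,\qquad i\Omega_j=u_ju_j^\dagger-\bar u_j\bar u_j^\dagger. \tag{7}$$

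The matrix $K=\sigma^{-1/2}i\Omega\,\sigma^{-1/2}$ is Hermitian and invertible, and $\bar K=-K$. The uncertainty relation $\sigma+i\Omega\ge0$ places its spectrum in $[-1,1]$, so $\sigma_\tau>0$ for $0\le\tau<1$. Whenever we use $\tau=1$ we assume $\|K\|<1$. This assumption is removed in Sec. III.

For a function $\varphi$ we write

$$\langle\varphi(K)\rangle_j=u_j^\dagger\sigma^{-1/2}\varphi(K)\sigma^{-1/2}u_j .$$

This functional preserves inequalities between functions on the spectrum of $K$. Replacing $u_j$ by $\bar u_j$ turns $\varphi(K)$ into $\varphi(-K)$.

Since $A\Omega+\Omega A^T=-2\Gamma\Omega$, Eq. (2) gives

$$\dot\sigma_\tau=A\sigma_\tau+\sigma_\tau A^T+D+2i\tau\Gamma\Omega .$$

We multiply by $\sigma_\tau^{-1}=\sigma^{-1/2}(1+\tau K)^{-1}\sigma^{-1/2}$ and take the trace. Using $\operatorname{tr}A=-2\kappa_{\rm tot}$ and Eq. (7), we find

$$\begin{aligned}
\kappa_{\rm tot}+\frac14\frac{d}{dt}\ln\det\sigma_\tau
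&\ge\frac12\sum_j\kappa_j\Big\langle\frac{N_j+\tau}{1+\tau K}+\frac{N_j-\tau}{1-\tau K}\Big\rangle_j\\
&=\sum_j\kappa_j\Big\langle\frac{N_j-\tau^2K}{1-\tau^2K^2}\Big\rangle_j ,
\end{aligned} \tag{8}$$

with equality if $D=D_0$. The Hamiltonian has dropped out.

The quantities that will detect entanglement are

$$R_j(s)=u_j^\dagger\sigma_s^{-1}u_j=\langle(1+sK)^{-1}\rangle_j>0,\qquad 0\le s\le1 .$$

To bound them we apply Eq. (8) at $\tau=\sqrt s$. For every eigenvalue $k$ of $K$,

$$\frac{N_j-sk}{1-sk^2}\ \ge\ \frac{N_j-sk}{1-s^2k^2}=\frac{n_j+1}{1+sk}+\frac{n_j}{1-sk}\ \ge\ \frac{n_j+1}{1+sk}. \tag{9}$$

Let an overline denote the long-time average $\limsup_{T\to\infty}T^{-1}\int_0^Tdt$. Because $\sigma$ is bounded, the derivative in Eq. (8) has a nonpositive average. Therefore

$$\overline{\mathcal R(s)}\le1,\qquad\text{where}\quad \mathcal R(s)=\frac1{\kappa_{\rm tot}}\sum_j\kappa_j(n_j+1)R_j(s). \tag{10}$$

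For $0<s<1$ the first inequality in Eq. (9) is strict, since $k\ne0$. A steady state then has $\mathcal R(s)<1$.

## III. Optomechanical Entanglement

Let $\mathcal A$ and $\mathcal B$ be disjoint groups of modes, at least one of which is a single mode. Any other modes are traced out. The logarithmic negativity is [13–15]

$$E_N=\max\{0,-\ln\tilde\nu\}, \tag{11}$$

where $\tilde\nu$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix of $\mathcal A\cup\mathcal B$. By Williamson's theorem, $\tilde\nu\le s$ holds exactly when there is a complex vector $\xi\neq0$, supported on $\mathcal A\cup\mathcal B$, such that

$$\xi^\dagger\big[\sigma+is(\Omega_{\mathcal B}-\Omega_{\mathcal A})\big]\xi\le0 . \tag{12}$$

Here $\Omega_{\mathcal A}=\sum_{j\in\mathcal A}\Omega_j$. In particular, increasing $\sigma$ cannot increase $E_N$, so added noise cannot improve a steady state.

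*The bistable cavity.* For two modes, $\tilde\nu^2$ is the smaller root of $P(z)=z^2-\Sigma z+\det\sigma$. For the state (6),

$$\Sigma=\sigma_{qq}\sigma_{pp}+\sigma_{XX}\sigma_{Y'Y'}-\sigma_{XY'}^2-2\sigma_{qX}\sigma_{pY'},$$

and we obtain

$$4\eta\delta^2\Sigma=(b+\eta)(b+1)+(b+c)\Big(\frac bc+\eta\Big)-4\eta\kappa^2+2b(1-\eta), \tag{13}$$

$$16\eta\delta^4\det\sigma=\frac{[b(1+b+c)+c\eta]^2}{c}-4\kappa^2(b+\eta)(b+1). \tag{14}$$

As $\eta\to0$ both invariants diverge like $1/\eta$, so $\tilde\nu^2$ tends to the limit of $\det\sigma/\Sigma$.

Consider first $\chi=0$, so that $\delta=\Delta$ and $c=b$. Writing $z=1-y^2$ with $0<y<1$, we have

$$\begin{aligned}
\frac{4\eta\Delta^2}{b}P(z)&=y^2\Big(b+1+\eta+\frac\eta b\Big)-4\eta y^2z\frac{\Delta^2}{b}-4z(1-\eta)+\frac{(1-\eta)^2}{4\Delta^2}\\
&\ge\big[(\kappa^2+5)y^2+y-4\big]+\eta\big[4z^2+y^2-y\big].
\end{aligned} \tag{15}$$

In the second line we dropped $y^2\eta/b$, and used $\Delta^2\le b$ and $y^2\Delta^2+(1-\eta)^2/(4\Delta^2)\ge y(1-\eta)$.

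The first bracket vanishes at $y_*=8/(1+\sqrt{81+16\kappa^2})\le4/5$. At this point $4z^2\ge4(9/25)^2>1/4$, so the second bracket is positive and $P(1-y_*^2)>0$. The larger root of $P$ is at least $\sqrt{\det\sigma}\ge1$, and hence $\tilde\nu^2>1-y_*^2$. Equality is approached for $\eta\to0$ and $\Delta^2=1/(2y_*)$. Restoring $\omega_m$, the optimum over the whole stable region is

$$\sup_{G,\Delta}E_N=-\frac12\ln\left[1-\frac{64}{\big(1+\sqrt{81+16\kappa^2/\omega_m^2}\,\big)^2}\right]. \tag{16}$$

This proves that the branch end and the detuning identified in Ref. [3] are globally optimal, and it tends to $\ln(5/3)$ as $\kappa\to0$. For $\kappa>0$ it slightly exceeds Eq. (24) of that paper, which corresponds to the fixed detuning $\Delta^2=5\omega_m^2/8$.

Now let $\chi\ne0$ and choose $2\chi(\Delta-\chi)=\omega_m^2$, which means $c=b+1$. For $\eta\to0$ the right-hand sides of Eqs. (13) and (14) tend to $b(c^2+4c-1)/c$ and $4bc\delta^2$. Thus

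$$E_N\to\frac12\ln\Big(1+\frac4c-\frac1{c^2}\Big),\qquad c=1+\frac{\kappa^2+(\Delta-\chi)^2}{\omega_m^2}. \tag{17}$$

For $\chi=\omega_m$, $\Delta=1.5\,\omega_m$ and $\kappa=0.1\,\omega_m$ this equals $0.63$, well above $\ln(5/3)$. As $c\to1$ it approaches $\ln2$, although only one of the two modes is damped.

*Bounds for arbitrary driving.* We now return to general $M$ and $h(t)$. Suppose that $\tilde\nu\le s$ at some instant, and let $\xi$ satisfy Eq. (12). Equation (7) and the Cauchy-Schwarz inequality give

$$\xi^\dagger\sigma_s\xi\le2s\,\xi^\dagger i\Omega_{\mathcal A}\xi\le2s\sum_{j\in\mathcal A}|u_j^\dagger\xi|^2\le2s\,\xi^\dagger\sigma_s\xi\sum_{j\in\mathcal A}R_j(s).$$

The conjugate vector $\bar\xi$ satisfies Eq. (12) with $\mathcal A$ and $\mathcal B$ exchanged. Entanglement therefore imposes the same condition on both parties:

$$\tilde\nu\le s\quad\Longrightarrow\quad\sum_{j\in\mathcal A}R_j(s)\ge\frac1{2s}\quad\text{and}\quad\sum_{j\in\mathcal B}R_j(s)\ge\frac1{2s}. \tag{18}$$

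This symmetry allows us to handle unequal damping rates. Define

$$\Lambda=\frac{2\kappa_{\rm tot}}{\min_{j\in\mathcal A}\kappa_j(n_j+1)+\min_{j\in\mathcal B}\kappa_j(n_j+1)}, \tag{19}$$

assuming that the denominator is nonzero. By Eq. (18), $\mathcal R(s)\ge1/(\Lambda s)$ whenever $\tilde\nu\le s$. At all other times $\mathcal R(s)$ is still positive.

Let $f(E)$ be the long-time fraction of time during which $E_N\ge E$, for $E>0$. Taking $s=e^{-E}$ in Eq. (10) yields

$$\boxed{f(E)\le\Lambda e^{-E}.} \tag{20}$$

For an entangled steady state we take $s=\tilde\nu$ and use $\mathcal R(s)<1$, which gives

$$\boxed{E_N<\ln\Lambda .} \tag{21}$$

For two modes $\Lambda\le2$, whatever the damping rates and temperatures. This proves the conjecture of Ref. [10]. It also shows that the limit $\ln 2$ of Eq. (17) cannot be surpassed by any steady state of the cavity and mirror.

Integrating Eq. (20) over $E$ would not give the sharp bound on the time average, so we combine two values of $s$ instead. For $L\ge1$, $E\ge0$ and $k>-1$,

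$$\begin{aligned}
(e^E+k)\Big(e^L-1+\frac1{1+k}\Big)&\ge\Big(1+\sqrt{(e^E-1)(e^L-1)}\Big)^2\\
&\ge e^{2\sqrt{EL}}\ \ge\ e^{2L}(1+E-L).
\end{aligned} \tag{22}$$

The first step is the Cauchy-Schwarz inequality with $e^E+k=(e^E-1)+(1+k)$. The second is the same inequality applied to the power series of $e^E-1$ and $e^L-1$.

For the third step, put $\ell=\sqrt{EL}-L\ge-L$, so that $1+E-L=1+2\ell+\ell^2/L$. If $\ell\ge-1$, this is at most $(1+\ell)^2\le e^{2\ell}$. If $\ell<-1$, it is at most $1+\ell<0$.

We divide Eq. (22) by $e^L(e^E+k)$, replace $k$ by $K$, and form the weighted sum of Eq. (10). With $E=E_N$ and $s=e^{-E_N}$ the result is

$$(1-e^{-L})\mathcal R(0)+e^{-L}\mathcal R(1)\ge e^L(1+E_N-L)\,s\mathcal R(s).$$

If $1+E_N-L>0$, then $E_N>0$, so $s=\tilde\nu$ and $s\mathcal R(s)\ge1/\Lambda$. The left-hand side is then at least $e^L(1+E_N-L)/\Lambda$. If $1+E_N-L\le0$, the same lower bound holds because the left-hand side is positive.

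Averaging with Eq. (10) gives $\overline{E_N}\le L-1+\Lambda e^{-L}$. The choice $L=\max\{1,\ln\Lambda\}$ leads to

$$\boxed{\overline{E_N}\le\begin{cases}\Lambda/e,&\Lambda\le e,\\ \ln\Lambda,&\Lambda\ge e.\end{cases}} \tag{23}$$

We used $\|K\|<1$ here. To remove this assumption, apply the argument to $(1+\epsilon)\sigma$. This matrix obeys Eq. (2) with diffusion $(1+\epsilon)D\ge D_0$, and it has $\|K\|\le1/(1+\epsilon)$. Its logarithmic negativity is smaller by at most $\ln(1+\epsilon)$, so Eq. (23) follows as $\epsilon\to0$.

*Reaching the bounds.* We now take $D=D_0$ and construct optimal drives. The construction builds on the idea of hybridizing Bogoliubov modes with lossy modes [7,8]. Label the least damped modes of $\mathcal A$ and $\mathcal B$ as 1 and 2. In terms of the annihilation operators $a_j$, define $\beta_j$ by

$$a_1=\beta_1\cosh r+\beta_2^\dagger\sinh r,\qquad a_2=\beta_2\cosh r+\beta_1^\dagger\sinh r,$$

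and $a_j=\beta_j$ for $j>2$. Set $r_1=r_2=r$ and $r_j=0$ otherwise. We choose

$$H_r=g\sum_{l=1}^Ml\,B_l^\dagger B_l,\qquad B_l=\frac1{\sqrt M}\sum_{j=1}^Me^{2\pi ijl/M}\beta_j . \tag{24}$$

In the frame rotating with $H_r$,

$$a_j=\sum_l\big(\mu_{jl}B_le^{-ilgt}+\mu'_{jl}B_l^\dagger e^{ilgt}\big),$$

with $|\mu_{jl}|^2=\cosh^2r_j/M$ and $|\mu'_{jl}|^2=\sinh^2r_j/M$. The $2M$ frequencies $\pm lg$ are distinct, so all cross terms in the dissipators average to zero over a period $2\pi/g$.

Every $B_l$ then has the same damping rate $\sum_j\kappa_j(|\mu_{jl}|^2-|\mu'_{jl}|^2)$ and the same diffusion constant $2\sum_j\kappa_jN_j(|\mu_{jl}|^2+|\mu'_{jl}|^2)$. The averaged equation for their covariance matrix $\sigma'$ is

$$\dot\sigma'=-\frac{2\kappa_{\rm tot}}M(\sigma'-\nu_rI),\qquad \nu_r=\frac1{\kappa_{\rm tot}}\sum_j\kappa_jN_j\cosh2r_j . \tag{25}$$

This averaging becomes exact as $g\to\infty$. The full covariance equation in the rotating frame is a finite linear system whose coefficients have period $2\pi/g$ and are bounded independently of $g$. Its solutions therefore converge to those of Eq. (25), uniformly on bounded time intervals.

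Fix a time $T_0$ and let $g\to\infty$ through multiples of $2\pi/T_0$. The affine map $\sigma'(0)\mapsto\sigma'(T_0)$ converges to a strict contraction with fixed point $\nu_rI$. Hence the system is stable for large $g$, and its steady state tends to $\sigma'=\nu_rI$.

In the original modes this is a two-mode squeezed thermal state of modes 1 and 2, uncorrelated with the rest. It has $\tilde\nu=\nu_re^{-2r}$, so

$$\lim_{r\to\infty}\lim_{g\to\infty}\tilde\nu=\frac{\kappa_1N_1+\kappa_2N_2}{2\kappa_{\rm tot}} . \tag{26}$$

At zero temperature this is $1/\Lambda$. Equation (21) is thus sharp for every set of damping rates.

For the other two bounds we keep the temperature at zero and use a cycle of duration $T_0$, with a parameter $0<f<1$:

1. Apply $H_r$ for a time $fT_0$.
2. Undo the two-mode squeezing with a short pulse.
3. Apply $H_0$, that is, Eq. (24) with $r=0$, for a time $(1-f)T_0$.
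4. Restore the squeezing with the opposite pulse.

In steps 1 and 3 we choose $g$ so that each step lasts a whole number of periods. As the pulses become short and $g$ becomes large, $\sigma'$ follows Eq. (25) with its target alternating between $\nu_r$ and $\nu_0=1$.

The limiting one-cycle map is again a strict contraction. Sufficiently short pulses and large finite $g$ therefore give a bounded, attracting periodic solution close to the limiting one. For $T_0\to0$ the latter tends to $[f\nu_r+1-f]I$ throughout the cycle. During step 1 we then have

$$\tilde\nu=[f\nu_r+1-f]\,e^{-2r}\ \longrightarrow\ f/\Lambda\qquad(r\to\infty).$$

Entanglement arbitrarily close to $\ln(\Lambda/f)$ can thus be held for a fraction $f$ of the time. This saturates Eq. (20) for all $E>\ln\Lambda$. For $\Lambda<e$, the choice $f=\Lambda/e$ saturates Eq. (23). For $\Lambda\ge e$, the steady state already does so.

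At zero temperature, modulation therefore raises the optimal average entanglement if and only if $\Lambda<e$. Some special cases are listed below.

| System (cold baths) | Stationary supremum | Time-averaged supremum |
|---|---|---|
| Two modes, any damping rates | $\ln2$ | $2/e$ |
| One cavity versus any number of undamped mirrors | $\ln2$ | $2/e$ |
| Two of $M\ge3$ equally damped modes | $\ln M$ | $\ln M$ |

For three modes with $\kappa_1=\kappa_2$, the pair (1,2) has $\Lambda=2+\kappa_3/\kappa_1$. The value reached by Wang and Clerk [7] is therefore the stationary optimum over all quadratic Hamiltonians.

*Finite temperature.* Finally, consider a cavity with $\kappa_1=\kappa$ and $n_1=0$, and a mirror with $\kappa_2=\gamma$ and $n_2=\bar n$, where $0<\gamma<\kappa$. Write $N=2\bar n+1$ and assume $\gamma N\le\kappa$. We show that Eq. (26) is still the stationary optimum. Since excess noise cannot help, we may take $D=D_0$.

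Define

$$s=\frac{\kappa+\gamma N}{2(\kappa+\gamma)}<1,\qquad \phi=\frac{K}{1-s^2K^2},\qquad o_j=\langle\phi\rangle_j .$$

Equation (8) is now an equality without the time derivative. Its value at $\tau=0$, and the difference between its values at $\tau=s$ and $\tau=0$, give

$$\sum_j\kappa_jN_j\langle1\rangle_j=\kappa+\gamma,\qquad Q\equiv\sum_j\kappa_jN_j\langle K\phi\rangle_j=\kappa o_1+\gamma o_2 . \tag{27}$$

Since $\phi$ is odd in $K$, Eq. (7) implies $\operatorname{tr}K\phi=2(o_1+o_2)$. The four eigenvalues of $K\phi$ are positive and form two equal pairs, so each is smaller than $o_1+o_2$. Equation (27) then yields $0<Q<(\kappa+\gamma)(o_1+o_2)$. It follows that $Q'=\gamma o_1+\kappa o_2$ is positive as well.

Using $(1+sK)^{-1}=1+s^2K\phi-s\phi$, we find

$$\begin{aligned}
\kappa R_1(s)+\gamma NR_2(s)&=\kappa+\gamma-s\,[\kappa o_1+\gamma No_2-sQ]\\
&=\kappa+\gamma-s\left[\frac{\kappa-\gamma N}{2(\kappa-\gamma)}Q+\frac{\kappa\gamma(N-1)}{\kappa^2-\gamma^2}Q'\right].
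\end{aligned} \tag{28}$$

The two coefficients in the bracket are nonnegative and cannot both vanish. The left-hand side is therefore smaller than $\kappa+\gamma$. If $\tilde\nu\le s$, Eq. (18) would make it at least $(\kappa+\gamma N)/(2s)=\kappa+\gamma$. Hence $\tilde\nu>s$, and together with Eq. (26) we obtain

$$\boxed{\sup_HE_N=\ln\frac{2(\kappa+\gamma)}{\kappa+\gamma(2\bar n+1)}\qquad\text{for }\gamma(2\bar n+1)\le\kappa .} \tag{29}$$

The supremum runs over all stable, time-independent quadratic Hamiltonians.

For hotter baths, monotonicity in the noise gives $E_N<\ln(1+\gamma/\kappa)$, which is negligible for a high-Q mirror. For $\bar n\ge1+\kappa/\gamma$ we have $\Lambda\le1$, and Eq. (21) excludes stationary entanglement altogether.

## IV. Conclusion

The value $\ln(5/3)$ is the true optimum of the basic optomechanical cavity in the high-Q limit. A parametric medium raises it to $\ln2$ at the end of a stable branch, and no static quadratic Hamiltonian for the two modes does better. Time-dependent driving raises the average further, to $2/e$, while larger peak values can be held only for an exponentially small fraction of the time. With local baths and quadratic control, substantially more sustained entanglement requires additional lossy modes. Equations (19)–(21) and (23) give the exact gain at zero temperature.

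These results concern the linearized dynamics with bounded fluctuations and independent Markovian baths. They do not restrict output fields, measurement-based feedback, or unstable regimes, where larger entanglement is possible [2,16,17].

The suprema are approached with diverging fluctuations, so an experiment would need a large mean field to keep the linearization valid. Our protocol for $2/e$ also uses strong and general quadratic control. We have not determined how close one can come by modulating the laser alone, or the sharp time-averaged limit at nonzero temperature.

## References

[1] D. Vitali *et al.*, Phys. Rev. Lett. **98**, 030405 (2007).

[2] C. Genes, A. Mari, P. Tombesi, and D. Vitali, Phys. Rev. A **78**, 032316 (2008).

[3] R. Ghobadi, A. R. Bahrampour, and C. Simon, *Quantum Optomechanics in the Bistable Regime*, arXiv:1104.4145.

[4] A. Mari and J. Eisert, Phys. Rev. Lett. **103**, 213603 (2009); arXiv:1111.2415.

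[5] A. Farace and V. Giovannetti, arXiv:1204.0406.

[6] S. Shahidani, M. H. Naderi, M. Soltanolkotabi, and Sh. Barzanjeh, arXiv:1303.1143.

[7] Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. **110**, 253601 (2013).

[8] M. J. Woolley and A. A. Clerk, Phys. Rev. A **89**, 063805 (2014).

[9] F. Massel, *Quantum limits on squeezing*, arXiv:2604.22500.

[10] T. Linowski, C. Gneiting, and Ł. Rudnicki, *Stabilizing entanglement in two-mode Gaussian states*, arXiv:2007.04004.

[11] Ł. Rudnicki and C. Gneiting, *Stabilizable Gaussian states*, arXiv:1804.01315.

[12] C. Genes, D. Vitali, P. Tombesi, S. Gigan, and M. Aspelmeyer, Phys. Rev. A **77**, 033804 (2008).

[13] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).

[14] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[15] A. Serafini, Phys. Rev. Lett. **96**, 110402 (2006). We use the result that, when one party is a single mode, at most one symplectic eigenvalue of the partial transpose lies below its vacuum value.

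[16] A. Serafini and S. Mancini, arXiv:0910.2205.

[17] F. Li, S.-f. Qi, Z. D. Wang, and Y.-K. Bai, arXiv:2602.10581.
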